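\documentclass[11pt, letterpaper]{article}
\usepackage[text={6.5in,9in}]{geometry}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\def \F {{\mathbb F}}
\def \C {{\mathbb C}}
\def \R {{\mathbb R}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Simpler Fast Walsh-Hadamard and Discrete Fourier Transforms\\From Radix-4 Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alman and Rao proved that, for $N$ a power of $2$, the Walsh-Hadamard Transform (WHT) takes at most $\frac{23}{24}N\log N+\frac{13}{12}N$ operations over any field, and the Discrete Fourier Transform (DFT) takes at most $\frac{15}{4}N\log N-\frac{223}{108}N+o(N^{0.8})$ real operations. We give short, self-contained proofs of both bounds, lower-order terms included.

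For the WHT, we take Kronecker powers of one factorization of the $4\times4$ Hadamard matrix. This yields $\frac78N\log N+\frac{17}{8}N$ operations, with no rigidity decomposition.

For the DFT, we use one radix-4 step whose cost satisfies $T(4m)\le 4T(m)+30m$. This yields $\frac{15}{4}N\log N-\frac52(N-1)$ real operations, with no use of the WHT.
\end{abstract}

\section{Introduction}

The textbook recursive algorithms for the Walsh-Hadamard Transform (WHT) and the Discrete Fourier Transform (DFT) take only a few lines to analyze, but their leading constants have been hard to lower. On inputs of power-of-two length $N$, the folklore WHT algorithm takes $N\log N$ operations (logarithms are base $2$). For the DFT, counted in real operations, the constant in front of $N\log N$ fell over five decades from $5$~\cite{CT65} to $4$~\cite{Yav68}, to $34/9$~\cite{LVB07,JF07,Ber07}, and to $3.76875$~\cite{Ser17}. Alman and Rao~\cite{AR23} then reached $23/24$ for the WHT and $15/4$ for the DFT.

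This paper shows that both of their theorems have proofs about as long as the textbook analyses. The two proofs are independent of each other, and neither relies on a cited result.

\subsection{WHT Result}

The WHT is the map $x\mapsto H_Nx$, where $H_1=[1]$ and
$H_{2N}=\left[\begin{smallmatrix}H_N&H_N\\H_N&-H_N\end{smallmatrix}\right]$.

\begin{theorem}\label{thm:wht}
Let $\F$ be any field and $N$ any power of $2$. The WHT on $\F^N$ can be computed with at most
\[
\min\left\{N\log N,\ \tfrac78N\log N+\tfrac{17}{8}N\right\}\ \le\ \tfrac{23}{24}N\log N+\tfrac{17}{24}N
\]
field operations. Each is an addition, a subtraction, or a multiplication by a power of $2$.
\end{theorem}

Since $\frac{17}{24}<\frac{13}{12}$, this contains \cite[Theorem 1.1]{AR23} for every $N$. The proof there splits $H_8$ into a low-rank and a sparse matrix, shares partial sums between the two to get a $23$-operation circuit, and carries a scaling parameter through the recursion. The proof here is a $4\times 4$ identity and the mixed-product rule.

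\subsection{DFT Result}

The DFT maps the coefficients of a complex polynomial of degree less than $N$ to its values at the $N$th roots of unity.

\begin{theorem}\label{thm:dft}
Let $N$ be any power of $2$. The DFT on $\C^N$ can be computed with at most
$\frac{15}{4}N\log N-\frac52(N-1)$ real operations.
\end{theorem}

Since $\frac52>\frac{223}{108}$, this contains the bound $\frac{15}{4}N\log N-\frac{223}{108}N+o(N^{0.8})$ of \cite[Theorem 1.2]{AR23}, and for $N\ge8$ the error term can be dropped.

The proof in \cite{AR23} rewrites the four mutually recursive procedures of the modified split-radix algorithm, extracts a matrix $H'$ from them, decomposes $H'$ into WHTs of many sizes, and applies the improved WHT to each. Its count uses three summation lemmas, one proved by diagonalizing a $6\times6$ matrix, and the exact operation count from \cite{JF07}. None of these steps is needed here.

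\subsection{Other Related Work}

\paragraph{Sources for the WHT proof.}
Seven additions and one halving were already known to suffice for $H_4$, up to scaling. The circuit we start from is a rescaled form of the lifting circuit used in lossless image coding, for instance in JPEG~XR~\cite{JXR}. Alman and Rao also give a seven-addition circuit \cite[Section 6.1]{AR23}. They collect its input scalings into a single pass, but pay for its halving at every level, so its leading constant stays $1$. Our observation is that the halving can be collected too. That diagonal factors anywhere in a product are cheap in its Kronecker powers is also used in \cite{OAI26b}.

\paragraph{Sources for the DFT proof.}
We combine three known devices. Indexing so that twiddle factors come in conjugate pairs is due to Kamar and Elcherif~\cite{KE89}. Scaling the outputs so that these factors become $1\pm i\tan\theta$ is the idea of Van Buskirk's algorithm~\cite{LVB07,JF07,Ber07}. Differencing the inputs to make a twiddle factor purely imaginary is due to Rader and Brenner~\cite{RB76}; see also the real-factor algorithms of Cho and Temes~\cite{CT78}. The closest earlier algorithm we know is Bernstein's tangent FFT~\cite{Ber07}, which also has a single scaled recursion and attains $34/9$. We have not seen it observed that adding the Rader-Brenner step gives $15/4$.

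\paragraph{Algorithms below $N\log N$.}
A recent preprint of OpenAI~\cite{OAI26a} computes the DFT with $O(N(\log N)^{1-\delta})$ complex operations for $\delta=10^{-13}$, and later work raises $\delta$ to about $0.003$ (see \cite{YL26} and its references). So the constants in this paper are not asymptotic records over $\C$. These results also imply the asymptotic DFT bound of \cite{AR23}, but by a much longer route: the proof in \cite{OAI26a} uses a network of more than $10^{21}$ wires, in-place Toeplitz factorizations, and a chirp reduction. They do not give the WHT bound of \cite{AR23} at every length and over every field.

\section{Technical Overview}

\paragraph{The DFT.}
A radix-4 step combines four recursively computed values using the twiddle factors $z^{-1},1,z,z^2$, where $z=e^{i\theta}$. Done directly, it takes $18$ real operations for the twiddle factors and $16$ for the sums, or $34$ in all. Differencing one of the four inputs, at a cost of $2$ per entry, replaces $z^2$ by a purely imaginary number. If we also divide the outputs by $\cos\theta$, the four factors become
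\[
1-i\tan\theta,\qquad \text{a real number},\qquad 1+i\tan\theta,\qquad \text{a purely imaginary number}.
\]
The step now takes $2+(4+2+4+2)+16=30$ operations for four entries and two levels, and $30/8=15/4$. All four recursive calls have the same size and hence the same scaling, which we undo once at the end. We run the recursion on the roots of $z^n=-1$, where no denominator vanishes.

\paragraph{The WHT.}
A Kronecker power of a diagonal matrix is diagonal, so it costs at most $N$ operations. We write $H_4$ as a product of two diagonal matrices and three matrices that together take seven additions. Only the seven additions affect the leading constant, whereas the folklore algorithm spends eight.

\section{Preliminaries}

We use the model of \cite{AR23}. An addition, a subtraction, or a multiplication by a precomputed constant is one operation. Negating and reordering values are free. Arithmetic is exact, and we make no claim about numerical stability.

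For the DFT, a complex number is a pair of reals and we count real operations. A complex addition costs $2$, and multiplying by $\pm i$ is free. Multiplying by a real or purely imaginary constant costs $2$. For real $t$, the formula
\[
(1+it)(a+ib)=(a-tb)+i(b+ta)
\]
shows that multiplying by $1+it$ costs $4$, and only $2$ when $t=\pm1$.

We write $\otimes$ for the Kronecker product, so that $H_{MN}=H_M\otimes H_N$. It obeys the mixed-product rule $(AB)\otimes(CD)=(A\otimes C)(B\otimes D)$.

\section{A Radix-4 Algorithm for the Discrete Fourier Transform}\label{sec:dft}

For $n$ a power of $2$, let $V_n=\{z\in\C:z^n=-1\}$. Polynomials $f(z)=\sum_{j=0}^{n-1}f_jz^j$ are given by their coefficients.

\begin{lemma}\label{lem:scaled}
There are nonzero real constants $s_n(z)$, for $z\in V_n$, such that the map
\[
S_n:\ f\ \longmapsto\ \big(s_n(z)f(z)\big)_{z\in V_n}
\]
can be computed with at most $\frac{15}{4}n\log n-n$ real operations whenever $n\ge2$.
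\end{lemma}

\begin{proof}
Write $T(n)$ for the cost. Take $s_1=s_2=1$. For $n=1$ the output is $f_0$, and for $n=2$ the outputs are $f_0\pm if_1$. Thus $T(1)=0$ and $T(2)=4$.

Let $n=4m$. Put $f_{-1}=-f_{n-1}$, so that $f_{n-1}z^{n-1}=f_{-1}z^{-1}$ on $V_n$. Grouping the exponents $-1,0,\dots,n-2$ modulo $4$ gives, for all $z\in V_n$,
\begin{equation}\label{eq:split}
f(z)=g_0(z^4)+z\,g_1(z^4)+z^{-1}g_{-1}(z^4)+z^2g_2(z^4),
\qquad\text{where } g_r(u)=\sum_{j=0}^{m-1}f_{4j+r}u^j .
\end{equation}
With $m$ complex additions and subtractions, form
\[
h(u)=(f_2+f_{n-2})+\sum_{j=1}^{m-1}(f_{4j+2}-f_{4j-2})u^j .
\]
For $u\in V_m$ we have $u^m=-1$, and so $h(u)=(1-u)g_2(u)$.

Fix $u\in V_m$. Since $u\ne1$, we can write $u=z^4$ with $z=e^{i\theta}$ and $0<\theta<\pi/2$. In particular $\cos\theta$ and $\sin2\theta$ are nonzero. As $u$ ranges over $V_m$, the points $i^\ell z$ with $0\le\ell\le3$ cover $V_n$ exactly once. From $1-u=z^2(z^{-2}-z^2)=-2iz^2\sin2\theta$ we get $z^2g_2(u)=i\,h(u)/(2\sin2\theta)$. Evaluating \eqref{eq:split} at $i^\ell z$ and dividing by $\cos\theta$ therefore gives
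\begin{equation}\label{eq:key}
\frac{f(i^\ell z)}{\cos\theta}
=\frac{g_0(u)}{\cos\theta}
+i^{\ell}(1+i\tan\theta)\,g_1(u)
+i^{-\ell}(1-i\tan\theta)\,g_{-1}(u)
+(-1)^\ell\frac{i\,h(u)}{2\sin2\theta\cos\theta}.
\end{equation}
Define $s_n(i^\ell z)=s_m(u)/\cos\theta$. Then \eqref{eq:key}, multiplied by $s_m(u)$, says that Algorithm~\ref{alg:scaled} computes $y=S_n(f)$.

\begin{algorithm}[H]
\caption{Scaled Radix-4 Step: $y=S_n(f)$ for $n=4m$}\label{alg:scaled}
\begin{algorithmic}[1]
\State Read off $g_0,g_1,g_{-1}$ and form $h$ \Comment{$2m$ operations}\label{line:pre}
\State $A\gets S_m(g_0),\quad B\gets S_m(g_1),\quad C\gets S_m(g_{-1}),\quad D\gets S_m(h)$ \Comment{$4T(m)$}
\For{each $u\in V_m$, with $z$ and $\theta$ as above}
  \State $\alpha\gets \frac{1}{\cos\theta}\,A_u,\quad \delta\gets\frac{i}{2\sin2\theta\cos\theta}\,D_u$ \Comment{$2+2$}
  \State $\beta\gets(1+i\tan\theta)B_u,\quad \gamma\gets(1-i\tan\theta)C_u$ \Comment{$4+4$}\label{line:tan}
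  \State $y_{\pm z}\gets(\alpha+\delta)\pm(\beta+\gamma)$ \Comment{four complex additions: $8$}
  \State $y_{\pm iz}\gets(\alpha-\delta)\pm i(\beta-\gamma)$ \Comment{four complex additions: $8$}
\EndFor
\end{algorithmic}
\end{algorithm}

Each of the $m$ iterations costs $28$, so
\[
T(4m)\le4T(m)+30m.
\]
When $m=1$ we have $\theta=\pi/4$ and $\tan\theta=1$, so line~\ref{line:tan} costs only $4$ and $T(4)\le26$. The claimed bound thus holds for $n=2$ and $n=4$. For $m\ge2$, induction gives
\[
T(4m)\le15m\log m-4m+30m=\tfrac{15}{4}(4m)\log(4m)-4m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dft}]
Multiplying the outputs of $S_n$ by the real constants $1/s_n(z)$ costs $2n$. Hence a polynomial of degree less than $n$ can be evaluated on $V_n$ with at most $\frac{15}{4}n\log n+n$ operations. This also holds for $n=1$, where there is nothing to compute.

Let $T_F(N)$ be the cost of the DFT. Write a polynomial of degree less than $2n$ as $p(z)+z^nq(z)$, with $p$ and $q$ of degree less than $n$. It agrees with $p+q$ on the $n$th roots of unity, and with $p-q$ on $V_n$. These two sets make up the $2n$th roots of unity. Forming $p\pm q$ costs $4n$, so
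\[
T_F(2n)\le T_F(n)+\tfrac{15}{4}n\log n+5n,\qquad T_F(1)=0.
\]
The function $\frac{15}{4}N\log N-\frac52(N-1)$ vanishes at $N=1$ and satisfies this recurrence with equality, so it bounds $T_F(N)$.
\end{proof}

\section{A Radix-4 Algorithm for the Walsh-Hadamard Transform}\label{sec:wht}

Let $D_1=\diag(1,2,2,1)$ and $D_2=\diag(2,1,1,2)$, and define three linear maps on $\F^4$:
\begin{align*}
L_1(v)&=(v_1+v_2,\ v_2,\ v_3,\ v_3-v_4),\\
L_2(v)&=(v_1,\ e-v_2,\ e-v_3,\ v_4),\qquad\text{where } e=v_1+v_4,\\
L_3(v)&=(v_1-v_3,\ v_2,\ v_3,\ v_2-v_4).
\end{align*}
They take $2$, $3$ and $2$ additions or subtractions respectively.

\begin{lemma}\label{lem:H4}
$H_4=L_3D_2L_2D_1L_1$.
\end{lemma}

\begin{proof}
Applying the factors in turn,
\begin{align*}
(a,b,c,d)\ &\xrightarrow{D_1L_1}\ (a+b,\ \ 2b,\ \ 2c,\ \ c-d)\\
&\xrightarrow{D_2L_2}\ (2a+2b,\ \ a-b+c-d,\ \ a+b-c-d,\ \ 2c-2d)\\
&\xrightarrow{\ \ L_3\ \ }\ (a+b+c+d,\ \ a-b+c-d,\ \ a+b-c-d,\ \ a-b-c+d).\qedhere
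\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wht}]
First let $N=4^k$. By Lemma~\ref{lem:H4} and the mixed-product rule,
\[
H_N=H_4^{\otimes k}=L_3^{\otimes k}\,D_2^{\otimes k}\,L_2^{\otimes k}\,D_1^{\otimes k}\,L_1^{\otimes k}.
\]
The matrices $D_1^{\otimes k}$ and $D_2^{\otimes k}$ are diagonal with powers of $2$ as entries, so together they cost at most $2N$. For any $4\times4$ matrix $L$, the factorization
\[
L^{\otimes k}=\prod_{j=1}^{k}\big(I_{4^{j-1}}\otimes L\otimes I_{4^{k-j}}\big)
\]
computes $L^{\otimes k}$ with $kN/4$ applications of $L$ (this is Yates's algorithm~\cite{Yat37}). So the other three factors cost $(2+3+2)kN/4=\frac78N\log N$, and the total is at most $\frac78N\log N+2N$.

If $N=2\cdot4^k$, transform the two halves of the input and combine them with $N$ additions and subtractions. This costs at most $\frac78N(\log N-1)+2N+N=\frac78N\log N+\frac{17}{8}N$.

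Splitting into halves at every level instead gives the folklore count $N\log N$. The smaller of the two counts is at most their weighted average
\[
\tfrac23\,N\log N+\tfrac13\left(\tfrac78N\log N+\tfrac{17}{8}N\right)=\tfrac{23}{24}N\log N+\tfrac{17}{24}N.\qedhere
\]
\end{proof}

\section{Relating the Two Algorithms}

Both main theorems are now proved. We close with an optional strengthening. Section~\ref{sec:dft} reached $15/4$ without the WHT, so the ``uprooting'' idea of Alman and Rao is still available to lower the constant further.

\begin{theorem}
Let $c,K\ge0$, and suppose $H_w$ can be computed over $\R$ with at most $cw\log w+Kw$ operations for every power of two $w$. Then, for $N$ a power of $2$, the DFT on $\C^N$ takes at most $\lambda N\log N+O(N)$ real operations, where $\lambda=\frac{13}{4}+\frac c2$. In particular, $c=\frac78$ gives $\lambda=\frac{59}{16}=3.6875$.
\end{theorem}

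\begin{proof}
In Algorithm~\ref{alg:scaled}, with $t=\tan\theta$,
\[
\beta+\gamma=(B_u+C_u)+it(B_u-C_u),\qquad \beta-\gamma=(B_u-C_u)+it(B_u+C_u).
\]
Given $B_u\pm C_u$, these two values cost $8$ operations in place of $12$. Hence
$S_{4m}=Q\,\big(S_m\oplus S_m\oplus(H_2\otimes S_m)\big)\,P$, where $P$ is line~\ref{line:pre} and costs $2m$, and $Q$ costs $24m$.

Let $R(w,n)$ be the real cost of $H_w\otimes S_n$. Tensor the outer factors $Q$ and $P$ with $I_w$, and the middle factor with $H_w$. Up to reordering, the middle factor becomes the direct sum of two copies of $H_w\otimes S_m$ and one of $H_{2w}\otimes S_m$. Thus
\[
R(w,4m)\le2R(w,m)+R(2w,m)+26wm .
\]
We show by induction on $n$ that $R(w,n)\le wn(2c\log w+\lambda\log n+2K)$ for all $w$. For $n\le2$, use $2n$ real WHTs of length $w$ and $w$ copies of $S_n$, each copy costing $2n\log n\le\lambda n\log n$. For $n=4m$, the recurrence gives
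\[
R(w,4m)\le4wm(2c\log w+\lambda\log m+2K)+(4c+26)wm,
\]
which is the required bound because $4c+26=8\lambda$.

Taking $w=1$ shows that $S_n$ costs at most $\lambda n\log n+O(n)$. The recurrence in the proof of Theorem~\ref{thm:dft} becomes $T_F(2n)\le T_F(n)+\lambda n\log n+O(n)$, and summing it proves the theorem.
\end{proof}

\end{document}
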